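# Iterated wreath products of abelian groups: self-similarity, automata and optimal degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Santos and Sidki proved that $A\wr\mathbb Z^d$ is an automaton group of degree $2|\mathrm{Tor}\,A|+4$ for every finitely generated abelian group $A$. We prove that all iterated wreath products $A_n\wr(\cdots\wr(A_2\wr A_1))$ of such groups are self-similar, as are all free solvable groups of finite rank. In contrast, a product of three or more nontrivial torsion-free factors is never an automaton group. For two factors we obtain a degree bound that depends only on the exponent of $\mathrm{Tor}\,A$ and is optimal for every exponent. These results answer all three questions in their paper.

## 1. Introduction

A group is *self-similar of degree $m$* if it has a faithful state-closed action on the $m$-ary rooted tree. Transitivity on the first level is not required. It is an *automaton group of degree $m$* if it is finitely generated and such an action can be chosen finite-state. Unless stated otherwise, wreath products are restricted and regular, and $A,A_i$ are finitely generated abelian groups.

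### Previous results

Dantas and Sidki [DS] proved that $\mathbb Z^l\wr\mathbb Z^d$ has no faithful state-closed action that is transitive on the first level. Bartholdi and Sidki [BaS] proved that $B\wr\mathbb Z^d$ is an automaton group of degree $2|B|$ for finite abelian $B$.

Dantas, Santos and Sidki [DSS, Theorem C] proved that $A\wr\mathbb Z^d$ is an automaton group of degree $2|\mathrm{Tor}\,A|+4$, and of degree $4$ if $A=\mathbb Z^l$. They asked:

* **(Q0)** Is $C_2\wr(\mathbb Z\wr\mathbb Z)$ self-similar?
* **(Q1)** Is $\mathbb Z^l\wr\mathbb Z^d$ self-similar of degree $3$ for $l,d\ge2$?
* **(Q2)** Is $C_2\wr\mathbb Z^2$ an automaton group of degree $3$?

The strongest subsequent results known to me are the following.

* Dantas, Oliveira and Santos [DOS] proved that $A\wr G$ *embeds* in an automaton group whenever $G$ does. This covers $C_2\wr(\mathbb Z\wr\mathbb Z)$ and $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$, but does not make these groups state-closed.
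* Almeida, Dantas and de Oliveira-Tosti [ADO, Theorem A] proved that certain permutational wreath products $A\wr_{K\backslash G}G$ are self-similar. In the regular case $K=1$, they require $G$ to be self-similar via *injective* virtual endomorphisms. This excludes $G=\mathbb Z\wr\mathbb Z$, by Remark 9 below.

Nonabelian free metabelian groups of finite rank embed in automaton groups [BrS], but are not transitive self-similar [BDS].

### New results

A *virtual endomorphism* of $G$ is a homomorphism $f$ from a finite-index subgroup $\operatorname{dom}f$ to $G$. For a finite set $\mathcal F$ of these, let $\mathcal F^*$ be the monoid of their composites, each with its natural domain. Say that $w$ *expels* a set $S$ if $S\cap\operatorname{dom}w=\emptyset$.

Call $\mathcal F$ *separating* if every finite $S\subset G\setminus\{1\}$ is expelled by some $w\in\mathcal F^*$. Call it *amply separating* if, for each $S$ and each integer $n$, we can also arrange $|\operatorname{im}w|\ge n$. Let $\mathcal S$ be the class of finitely generated groups that have an amply separating finite set.

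**Theorem 1.** *Every group in $\mathcal S$ is self-similar. Moreover:*

*(a) An infinite finitely generated self-similar group $G$ belongs to $\mathcal S$ if it is self-similar via injective virtual endomorphisms, or if it is abstractly commensurable with $G^k$ for some $k\ge2$.*

*(b) If $G\in\mathcal S$, then $A\wr G\in\mathcal S$.*

*(c) If $F$ is free of finite rank and $F/R\in\mathcal S$, then $F/[R,R]\in\mathcal S$.*

Unlike the injectivity hypothesis of [ADO], membership in $\mathcal S$ passes to the wreath product, so the theorem can be iterated. Put $W_1=A_1$ and $W_k=A_k\wr W_{k-1}$.

**Corollary 2.** *Every $W_n$ is self-similar, so (Q0) has a positive answer. Every free solvable group of finite rank is self-similar. So is $A\wr G$, where $G$ is the first Grigorchuk group.*

For automaton groups the answer is the opposite.

**Theorem 3.** *Let $n\ge3$, let all $A_i$ be nontrivial, and let $A_1,\dots,A_{n-1}$ be torsion-free. Then $W_n$ is not an automaton group of any degree.*

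Thus $C_2\wr(\mathbb Z\wr\mathbb Z)$ and $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ have faithful state-closed actions, and faithful finite-state actions by [DOS], but no faithful action with both properties.

Finally we sharpen [DSS, Theorem C] itself. Write $A=\mathbb Z^l\oplus B$ with $B$ finite. Factor the exponent of $B$ as $q_1\cdots q_r$, a product of powers of distinct primes. Put $s=q_1+\dots+q_r$, with $s=0$ if $B=0$.

**Theorem 4.** *Let $A\neq0$ and $d\ge1$. Then $A\wr\mathbb Z^d$ is an automaton group of degree $\max(s,1)+2$. If each Sylow subgroup of $B$ is homocyclic (a power of a cyclic group), then its least degree as an automaton group is exactly*
$$
\begin{cases}3&\text{if }B=0,\\ s&\text{if }l=0\text{ and }d=1,\\ s+2&\text{otherwise.}\end{cases}
$$

So (Q1) has a positive answer and (Q2) a negative one. For $A=\mathbb Z^l\oplus C_2^k$ with $l,k\ge1$, the degree $2^{k+1}+4$ of [DSS] becomes the optimal value $4$.

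## 2. Preliminaries

Groups act on the left. A *wreath recursion* for $G$ over a finite alphabet $X$ consists of an action on $X$ and *sections* $g|_x\in G$ satisfying $(gh)|_x=g|_{h(x)}h|_x$. Equivalently, it is a homomorphism $G\to G^X\rtimes\mathrm{Sym}(X)$. It defines an action on the tree $X^*$ by
$$g(xv)=g(x)\,g|_x(v),\qquad g|_{xv}=(g|_x)|_v .$$
Faithful state-closed actions are exactly the faithful actions arising this way. The elements $g|_v$ are the *states* of $g$. We use the following standard facts.

* The elements with finitely many states form a subgroup.
* The kernel of the action is closed under sections. A set that acts trivially on $X$ and is closed under sections lies in the kernel.
* The map $h\mapsto h|_v$ is a homomorphism on the stabilizer of $v$. If $h$ fixes $v$, then $(ghg^{-1})|_{g(v)}=g|_v\,h|_v\,(g|_v)^{-1}$.

By [DSS, Proposition A], $G$ is self-similar if and only if it has a finite set $\mathcal F$ of virtual endomorphisms such that no nontrivial normal subgroup $K$ satisfies $K\le\operatorname{dom}f$ and $f(K)\le K$ for all $f\in\mathcal F$. We then say that $G$ is self-similar *via* $\mathcal F$. Any such $K$ lies in the domain of every $w\in\mathcal F^*$. Hence a group with a separating set is self-similar, which is the first assertion of Theorem 1.

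Write $A\wr G=A[G]\rtimes G$. The base $A[G]$ consists of finite sums $\sum a_gg$, and $G$ acts on it by left multiplication. Right multiplication by $\mathbb ZG$ commutes with this action. We identify $A$ with $A\cdot1$. Let $\varepsilon:A\wr G\to A$ be the homomorphism $(\sum a_gg,h)\mapsto\sum a_g$.

**Lemma 5.** *Let $G$ be a group and $C$ any abelian group.*

*(a) If $g\in G$ has infinite order, then every nonzero element of $C[G]$ has an infinite $\langle g\rangle$-orbit. In particular, $g-1$ acts injectively.*

*(b) If $\langle g,h\rangle\cong\mathbb Z^2$ and $(h-1)\xi\in(g-1)C[G]$, then $\xi\in(g-1)C[G]$.*

*(c) Suppose $G$ is infinite. Given finitely many nonzero vectors $(\xi_1,\dots,\xi_m)\in C[G]^m$, there are $z_1=1,z_2,\dots,z_m\in G$ such that $\sum\xi_iz_i\ne0$ for all of them.*

*Proof.* (a) The union of the supports in a finite orbit is a finite $g$-invariant subset of $G$, so it is empty.

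(b) We have $C[G]/(g-1)C[G]=C[\langle g\rangle\backslash G]$. Since $\langle h\rangle$ acts freely on $\langle g\rangle\backslash G$, the argument of (a) shows that $h-1$ is injective on this quotient.

(c) Let $D$ be a finite set containing all the supports. Choose the $z_i$ successively so that the sets $Dz_i$ are disjoint. ∎

## 3. Proof of Theorem 1

### 3.1. Part (a)

It suffices to find a finite $\mathcal F$ such that each $g\ne1$ is expelled by an injective member of $\mathcal F^*$. Indeed, we can then expel one element of $S$ and repeat with the images of the survivors. This gives an injective composite expelling $S$, and its image is infinite.

Let $G$ be self-similar via $\mathcal F$. Add to $\mathcal F$ the conjugations by a finite symmetric generating set. Then $\bigcap_{w\in\mathcal F^*}\operatorname{dom}w$ is normal and $\mathcal F$-invariant, so it is trivial. This settles the injective case.

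In the second case, let $\theta$ be an isomorphism from a finite-index subgroup of $G$ onto one of $G^k$. Consider the virtual endomorphisms
$$\Delta(g)=\theta^{-1}(g,\dots,g),\qquad \hat f=\theta^{-1}(f\times\mathrm{id}\times\dots\times\mathrm{id})\theta\quad(f\in\mathcal F).$$
For $w=f_j\cdots f_1$, the composite $\hat f_j\cdots\hat f_1\Delta$ has domain contained in $\operatorname{dom}w$. It sends $g$ to $\theta^{-1}(w(g),g,\dots,g)$, so it is injective. ∎

### 3.2. Part (b)

**Lemma 6.** *Let $\mathcal F$ be amply separating for $G$, let $N\le G$ have finite index, let $S\subset G\setminus\{1\}$ be finite, and let $k,n\ge1$. There are $u_1,\dots,u_{k+1}\in\mathcal F^*$ such that, with $w_i=u_i\cdots u_1$ and $H_i=N\cap\operatorname{dom}w_i$,*
$$w_1\text{ expels }S,\qquad H_1\supsetneq\dots\supsetneq H_{k+1},\qquad |w_{k+1}(H_{k+1})|\ge n .$$

*Proof.* Let $b\ge2$ bound the indices of the domains of the members of $\mathcal F$. Choose $w_1$ expelling $S$ with $|\operatorname{im}w_1|\ge[G:N]b^kn$. Then $w_1(H_1)$ contains a set $Y$ of size $b^kn$. Choose $f_1,\dots,f_t\in\mathcal F$ such that $f_t\cdots f_1$ expels all $y^{-1}y'$ with $y\neq y'$ in $Y$.

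Put $K_j=N\cap\operatorname{dom}(f_j\cdots f_1w_1)$. Then $K_0=H_1$, $[K_{j-1}:K_j]\le b$ and $[K_0:K_t]\ge b^kn$. So this chain drops strictly at least $k$ times. Let $w_2,\dots,w_{k+1}$ be the composites at the first $k$ drops. Then $[H_{k+1}:K_t]\ge n$. Since $K_t$ contains $H_{k+1}\cap\ker w_{k+1}$, the last assertion follows. ∎

Let $G$ be an infinite finitely generated group with a separating set $\mathcal F$. Let $W=A\wr G$, where $A=A_0\oplus B\ne0$ with $A_0$ free abelian and $B$ finite. We define a finite set $\mathcal F_W$ of virtual endomorphisms of $W$, of three kinds. The first two kinds adapt maps used in [BaS, DSS, ADO]. The third lets us treat a whole finite set at once.

**Lifts.** For $f\in\mathcal F$, define $f_*$ on $A[G]\rtimes\operatorname{dom}f$ by
$$f_*\Big(\sum a_gg,\;h\Big)=\Big(\sum_{g\in\operatorname{dom}f}a_gf(g),\;f(h)\Big).$$
This is a homomorphism. The same formula defines $w_*$ for $w\in\mathcal F^*$, and $(ww')_*=w_*w'_*$.

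**Tests.** Let $\tau$ be the identity map of $\varepsilon^{-1}(A_0)$. Let $\delta:\varepsilon^{-1}(2A_0)\to A_0\le W$ be the map $\gamma\mapsto\frac12\varepsilon(\gamma)$.

**Matrices.** Choose a subgroup $N<G$ of finite index $m\ge2$. One exists because $\mathcal F$ is separating. A right transversal containing $1$ identifies $A[G]$, as a left $N$-module, with the row vectors $A[N]^m$, the first coordinate being $A[N]$ itself. Every $m\times m$ matrix over $\mathbb ZN$ then defines an endomorphism of $A[G]\rtimes N$, acting by right multiplication on the base and as the identity on $N$.

We include the maps given by the following matrices:

* the matrix units $e_{ij}$;
* the matrices $1\pm e_{ij}$ for $i\ne j$;
* the diagonal matrices with one entry in a fixed finite symmetric generating set of $N$, and all other diagonal entries $1$.

By conjugating and multiplying, we see that the monoid they generate contains $1+\eta e_{ij}$ for all $\eta\in\mathbb ZN$ and $i\ne j$. It also contains $\eta e_{11}=e_{11}(1+\eta e_{12})e_{21}$. Therefore, for any $z_2,\dots,z_m\in N$ and $\eta\in\mathbb ZN$, the monoid $\mathcal F_W^*$ contains the endomorphism $\pi$ of $A[G]\rtimes N$ given by
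$$\pi|_N=\mathrm{id},\qquad \pi(\xi)=\xi'\eta,\quad\text{where }\ \xi'=\xi_1+\xi_2z_2+\dots+\xi_mz_m\in A[N].\tag{1}$$

Theorem 1(b) follows from the next proposition.

**Proposition 7.** *If $\mathcal F$ is amply separating, or if $A$ is torsion-free, then $\mathcal F_W$ is amply separating.*

*Proof.* Fix a finite $S\subset W\setminus\{1\}$ and $n\ge1$. If $A_0\ne0$, enlarge $S$ to contain a nonzero $a_0\in A_0$. Put $S_0=S\cap A[G]$.

By Lemma 5(c), choose the $z_i$ so that $\xi'\ne0$ for all $\xi\in S_0$. Write
$$\xi'=\sum_{j=1}^k a_j(\xi)\,g_j\qquad(\xi\in S_0)$$
with distinct $g_1,\dots,g_k\in N$. A nonzero polynomial with coefficients in $A_0$ has finitely many integer roots. So there is an integer $c$ such that
$$\sum_jc^ja_j(\xi)\ne0\quad\text{whenever }\xi\in S_0\text{ and all }a_j(\xi)\in A_0.\tag{2}$$
Let $\bar S\subset G\setminus\{1\}$ consist of the projections of the elements of $S\setminus S_0$, together with all $g_ig_j^{-1}$ for $i\neq j$.

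*Suppose first that $\mathcal F$ is amply separating.* Apply Lemma 6 to $\bar S$. Pick $h_i\in H_i\setminus H_{i+1}$ for $i\le k$, and put $h_{k+1}=1$. Define integers $c_{ij}$ as follows: the first $k$ rows form the identity matrix, $c_{k+1,j}=c^j$, and $c_{k+2,j}=0$. Set
$$\eta_j=\sum_{i=1}^{k+1}(c_{ij}-c_{i+1,j})h_i,\qquad \eta=\sum_{j=1}^kg_j^{-1}\eta_j ,$$
and let $\pi$ be as in (1).

The coefficients of $\eta_j$ on $H_i$ sum to $c_{ij}$. For $j'\ne j$, the element $g_{j'}g_j^{-1}\eta_j$ is supported in $N\setminus H_1$. Hence
$$\varepsilon\big((w_i)_*\pi(\xi)\big)=\sum_jc_{ij}\,a_j(\xi)\qquad(\xi\in S_0,\ 1\le i\le k+1).\tag{3}$$
Now put
$$\omega=(u_{k+1})_*\,\tau\,(u_k)_*\cdots\tau\,(u_1)_*\,\pi .$$
It expels $S\setminus S_0$, because $w_1$ expels the projections of these elements. By (3), an element $\xi\in S_0$ lies in $\operatorname{dom}\omega$ exactly when all $a_j(\xi)\in A_0$. In that case (2) and (3) give
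$$\varepsilon\omega(\xi)=\sum_jc^ja_j(\xi)\in A_0\setminus\{0\}.\tag{4}$$

If $A_0=0$, then $\omega$ expels $S$. Its image contains $w_{k+1}(H_{k+1})$, so it has at least $n$ elements.

If $A_0\ne0$, then $\delta^t\omega$ expels $S$ for large $t$, by (4) and because $\operatorname{dom}\delta^t=\varepsilon^{-1}(2^tA_0)$. Its image is infinite, since $\delta^t\omega(2^ta_0)=\varepsilon\omega(a_0)$ has infinite order.

*Suppose instead that $A=A_0$ and $\mathcal F$ is merely separating.* Choose $w\in\mathcal F^*$ expelling $\bar S$. Put $\eta=\sum c^jg_j^{-1}$ and $\omega=w_*\pi$. Then $\omega$ expels $S\setminus S_0$, and (4) holds for all $\xi\in S_0$. We finish with $\delta^t\omega$ as above. ∎

### 3.3. Part (c)

We may assume $R\ne1$. Write $R'=[R,R]$.

*Step 1: a relator that belongs to a basis.* Let $\rho$ be a shortest nontrivial reduced word in $R$. Its proper prefixes have distinct images in $F/R$. This group is self-similar, hence residually finite. So the prefixes remain distinct in some finite quotient $F/E$ with $R\le E$.

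Thus $\rho$ traces a simple closed path in the Cayley graph of $F/E$. Choose a spanning tree containing all of this path except its last edge. The resulting free basis of $E$ has the form $y_0=\rho,y_1,\dots,y_t$.

Put $H=E/R$ and $\Gamma=E/R'$. Restricting each member $f$ of a separating set for $F/R$ to $H\cap f^{-1}(H)$ gives a separating set for $H$.

It suffices to prove $\Gamma\in\mathcal S$. Indeed, $\Gamma$ has finite index in $F/R'$, so an amply separating set for $\Gamma$, together with $\mathrm{id}_\Gamma$, is one for $F/R'$.

*Step 2: lifting from a wreath product.* Denote images in $H$ by bars. The Fox derivatives $\partial_j:\Gamma\to\mathbb ZH$ are determined by
$$\partial_j(uv)=\partial_ju+\bar u\,\partial_jv,\qquad \partial_jy_j=1,\qquad \partial_jy_i=0\ \ (i\ne j).$$
Magnus's theorem [M, F] says that every nontrivial element of $R/R'$ has a nonzero derivative. The map $q(\gamma)=(\partial_0\gamma,\bar\gamma)$ is an epimorphism from $\Gamma$ onto $W=\mathbb Z\wr H$, and the preimage of the base is $R/R'$.

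By Proposition 7, $\mathcal F_W$ is amply separating. We claim that each $\varphi\in\mathcal F_W$ lifts to a homomorphism $\tilde\varphi:q^{-1}(\operatorname{dom}\varphi)\to\Gamma$ with $q\tilde\varphi=\varphi q$.

For $\delta$ this holds because its image is the infinite cyclic group generated by $q(\rho)$. Every other $\varphi$ is defined on the whole base and maps it into itself. So $q^{-1}(\operatorname{dom}\varphi)=E_\varphi/R'$ with $R\le E_\varphi\le E$. Since $E_\varphi$ is free, $\varphi q$ lifts to a homomorphism $E_\varphi\to E$. This lift sends $R$ into $R$, hence $R'$ into $R'$. The claim follows.

Consequently every $w\in\mathcal F_W^*$ lifts to a composite $\tilde w$ with domain $q^{-1}(\operatorname{dom}w)$, whose image maps onto $\operatorname{im}w$.

*Step 3: moving a finite set off $\ker q$.* For $j\ge1$, consider the automorphisms
$$\alpha_j:y_j\mapsto\rho y_j,\qquad \beta_j:\rho\mapsto y_j\rho y_j^{-1}$$
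of $E$, each fixing the other basis elements. They induce the identity on $H$, so they descend to $\Gamma$. The $\beta_j$ generate all the maps $\beta_u:\rho\mapsto u\rho u^{-1}$ with $u\in\langle y_1,\dots,y_t\rangle$.

Because $R/R'$ is abelian, $\beta_u\alpha_j\beta_u^{-1}$ fixes every conjugate of $\rho$ in $\Gamma$. It sends $y_j$ to $u\rho u^{-1}y_j$ and fixes the other $y_i$. Hence, for any $u_1,\dots,u_t\in\langle y_1,\dots,y_t\rangle$, some product $\alpha$ of the $\alpha_j$ and $\beta_j^{\pm1}$ fixes $\rho$ and sends each $y_j$ to $u_j\rho u_j^{-1}y_j$. We have
$$\partial_0(\alpha\gamma)=\partial_0\gamma+\sum_{j\ge1}(\partial_j\gamma)\,\bar u_j ,$$
since both sides are derivations that agree on the basis.

Let $S\subset\Gamma\setminus\{1\}$ be finite. The $\bar u_j$ can be arbitrary elements of $H$. By Magnus's theorem and Lemma 5(c), we can choose them so that $1\notin q\alpha(S)$. If $w\in\mathcal F_W^*$ expels $q\alpha(S)$, then $\tilde w\alpha$ expels $S$, and its image is at least as large as that of $w$. So the $\tilde\varphi$, $\alpha_j$ and $\beta_j^{\pm1}$ form an amply separating set. ∎

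*Proof of Corollary 2.* An infinite finitely generated virtually abelian group is self-similar via the halving map $2\mathbb Z^d\to\mathbb Z^d$ of a finite-index subgroup $\mathbb Z^d$. So it lies in $\mathcal S$ by (a).

If $W_n$ is finite, it is self-similar. Otherwise the first infinite $W_k$ is virtually abelian, and we apply (b) repeatedly. For free solvable groups, apply (c) repeatedly, starting from $F/F'$. The first Grigorchuk group is self-similar and commensurable with its square, so (a) and (b) apply. ∎

## 4. Proof of Theorem 3

Let $M_k=A_k[W_{k-1}]$ be the base of $W_k$. We regard $W_{k-1}$ both as a subgroup and as a quotient of $W_k$. Put $L=M_2$. The group $W_k$ has derived length at most $k$.

**Lemma 8.** *Let $n\ge2$, and let $A_k$ be torsion-free for $k\le\max(2,n-1)$. Let $f:H\to W_n$ be a virtual endomorphism whose image has derived length $n$. Then there are $c\in W_n$ and an endomorphism $\mu$ of the whole group $L$, with image of rank at least $2$, such that*
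$$f(\ell)=c\,\mu(\ell)\,c^{-1}\qquad(\ell\in L\cap H).$$

*Proof.* We first show that $V=f(H\cap M_n)$ lies in $M_n$. Suppose $v\in V\setminus M_n$. Since $W_{n-1}$ is torsion-free, Lemma 5(a) shows that $v$ commutes with no nontrivial element of $M_n$. As $V$ is abelian, $V\cap M_n=1$. As $V$ is normal in $f(H)$,
$$[v,f(H)\cap M_n]\subset V\cap M_n=1.$$
So $f(H)\cap M_n=1$, and $f(H)$ embeds in $W_{n-1}$. This contradicts its derived length.

Thus $f$ induces a virtual endomorphism $\bar f$ of $W_{n-1}$ whose image has derived length $n-1$. We now use induction on $n$.

*Let $n=2$.* Choose $x$ with $y=\bar f(x)\ne1$. Since $L\cap H$ has finite index in $L$, the restriction of $f$ to it extends uniquely to a homomorphism $\mu:L\to L\otimes\mathbb Q$. This extension satisfies $\mu(x\cdot\ell)=y\cdot\mu(\ell)$.

The image of $\mu(L)$ in $(L\otimes\mathbb Q)/L=(A_2\otimes\mathbb Q/\mathbb Z)[A_1]$ is finite and $y$-invariant. By Lemma 5(a) it is zero, so $\mu(L)\le L$. Since $f(H)$ is nonabelian, $\mu(L)$ contains some $\ell\ne0$. It also contains $y\cdot\ell$, which has a different support. So its rank is at least $2$.

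*Let $n>2$.* By induction, after conjugating $f$ we may assume that $f(\ell)$ projects to $\mu(\ell)\in W_{n-1}$ for all $\ell\in L\cap H$. The abelian group $f(L\cap H)$ then contains elements $(\xi,g)$ and $(\zeta,h)$ with $\langle g,h\rangle\cong\mathbb Z^2$. They commute, so $(h-1)\xi=(g-1)\zeta$.

By Lemma 5(b), $\xi\in(g-1)M_n$. So, after conjugating $f$ by an element of $M_n$, we may assume $\xi=0$. This conjugation does not change projections. By Lemma 5(a), the centralizer of $(0,g)$ lies in $W_{n-1}$. Hence $f(\ell)=\mu(\ell)$ on $L\cap H$. ∎

**Remark 9.** Given finitely many injective virtual endomorphisms of $\mathbb Z\wr\mathbb Z$, choose $e\ge1$ such that $eL$ lies in all their domains. By Lemma 8 they all preserve the normal subgroup $eL$. So $\mathbb Z\wr\mathbb Z$ is not self-similar via injective virtual endomorphisms.

*Proof of Theorem 3.* Suppose that $W=W_n$ has a faithful finite-state recursion over $X$. Let $H$ be the kernel of the action on $X$, let $e=[W:H]$, and put $f_x(h)=h|_x$ for $h\in H$.

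Call a letter $x$ *good* if $f_x(H)$ has derived length $n$, and *bad* otherwise. A word is good if all its letters are good. For bad $x$, the map $f_x$ kills the term $H^{(n-1)}$ of the derived series.

*Step 1: an invariant subgroup.* Let $P\le H$ be the normal closure in $W$ of $\{\ell^e:\ell\in L\}$. Let $x$ be good and $g\in W$. Lemma 8, applied to $h\mapsto f_x(ghg^{-1})$, gives
$$f_x(g\ell^eg^{-1})=c\,\mu(\ell)^ec^{-1}\in P .$$
So $f_x(P)\le P$. Hence $P$ fixes every good word $v$, and $p\mapsto p|_v$ is an endomorphism of $P$.

*Step 2: pigeonhole.* Choose $1\ne a\in L$ and $1\ne t\in A_1$. Suppose $a^e$ has $\sigma$ states. The elements $b_i=t^ia^et^{-i}$, for $0\le i\le\sigma e$, are distinct and lie in $P\cap L$. List the elements $b_ib_j^{-1}$ with $i<j$ as $c_1,\dots,c_N$. Let $P_\alpha$ be the normal closure of $c_\alpha$ in $P$.

Let $v$ be a good word. Each $b_i|_v$ lies in $H$ and is conjugate in $W$ to a state of $a^e$. An element of $H$ has at most $e$ conjugates modulo $H'$. So two of the $b_i|_v$ agree modulo $H'$. That is, $c_\alpha|_v\in H'$ for some $\alpha$, and then $P_\alpha|_v\le H'$. Therefore
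$$z|_v\in H^{(n-1)}\quad\text{for all good }v\text{ and all }z\in Z:=\bigcap_{\alpha=1}^NP_\alpha^{(n-2)}.$$
An element of $Z$ thus fixes each good word and the next letter. If that letter is bad, its section there is trivial. So $Z$ acts trivially on $X^*$.

*Step 3: $Z\ne1$.* Suppose $C\trianglelefteq P$ and $g\in C\cap W_k$ with $k<n$. For $\xi\in M_{k+1}$, the successive commutators $(g-1)\xi$, $(g-1)^2\xi$ and $(g-1)^3\xi$ lie in $P$, $C$ and $C'$ respectively. Thus
$$(g-1)^3M_{k+1}\le C'.\tag{5}$$
If $g\ne1$, then $(g-1)^3$ is injective on $M_{k+1}$ by Lemma 5(a).

Start from $c_\alpha\in P_\alpha\cap W_2$ and apply this $n-3$ times. We obtain $1\ne g_\alpha\in P_\alpha^{(n-3)}\cap W_{n-1}$. Choose $0\ne\xi\in M_n$ and put
$$z=(g_N-1)^3\cdots(g_1-1)^3\,\xi\neq0 .$$
For each $\alpha$, the group $P_\alpha^{(n-2)}\cap M_n$ contains $(g_\alpha-1)^3M_n$ by (5), and it is invariant under every $g_\beta\in P$. So it contains $z$. Thus $z$ is a nontrivial element of $Z$, contradicting faithfulness. ∎

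## 5. Proof of Theorem 4

Let $Q=\langle t_1,\dots,t_d\rangle\cong\mathbb Z^d$ and $W=A\wr Q$.

### 5.1. The general upper bound

We first find an automorphism $\theta$ of $A$ of finite order, and homomorphisms $\chi_0:A\to\mathbb Z$ and $\chi_i:A\to\mathbb Z/q_i$, such that the maps $\chi_i\theta^k$ ($i,k\ge0$) separate the points of $A$.

On $\mathbb Z^l$, let $\theta$ permute the coordinates cyclically and let $\chi_0$ be the first coordinate. If $l=0$, put $\chi_0=0$.

Write the $i$-th Sylow subgroup of $B$ as $D_1\oplus\dots\oplus D_j$ with $\mathbb Z/q_i=D_1\ge\dots\ge D_j$. The shift $\nu(b_1,\dots,b_j)=(b_2,\dots,b_j,0)$ is a nilpotent endomorphism. On this summand let $\theta=1+\nu$, and let $\chi_i$ be the first coordinate. The maps $\chi_i(\theta-1)^k$ give all the coordinates. Extend each $\chi_i$ by zero on the other summands.

Let $X=\{0,1\}\sqcup Y$, where $Y=\bigsqcup_i\mathbb Z/q_i$ if $B\neq0$, and $Y$ is a single fixed letter if $B=0$. Define a recursion on the generators $t_j$ and $a\in A$ as follows.

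* On $\{0,1\}$, the element $t_1$ swaps the letters and the other generators fix them. The sections at $(0,1)$ are $(1,t_d)$ for $t_1$, $(t_{j-1},t_{j-1})$ for $t_j$ with $j\ge2$, and $(\theta(a),1)$ for $a$.
* On $Y$, the $t_j$ act trivially with trivial sections. The element $a$ translates $\mathbb Z/q_i$ by $\chi_i(a)$, and has section $t_1^{\chi_0(a)}$ at every letter of $Y$.

This defines a wreath recursion of $W$. Over $\{0,1\}$, the images of the $t_j$ commute (they form the generalized adding machine of [NS]), and all conjugates of the image of $A$ lie in the abelian group $A[Q]^2$. Over $Y$, the recursion factors through $\varepsilon$.

Each $t_j$ is finite-state. So is each $a$, because $\theta$ has finite order.

Let $K$ be the kernel of the action. In additive coordinates on $Q$, let $\phi(n_1,\dots,n_d)=(n_2,\dots,n_d,n_1/2)$, defined for even $n_1$. The stabilizer of the letter $0$ is $A[Q]\rtimes\operatorname{dom}\phi$, and on it
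$$\Big(\sum a_gg,\ h\Big)\Big|_0=\Big(\sum_{g\in\operatorname{dom}\phi}\theta(a_g)\phi(g),\ \phi(h)\Big).$$
Since $\operatorname{dom}\phi^{kd}=2^k\mathbb Z^d$, we have $K\le A[Q]$.

Let $a$ be any coefficient of some $\xi\in K$. By conjugating, we may assume it is the coefficient at $1$. Then $\theta^k(a)=\xi|_{0^k}\in K$ for all large $k$, and hence for all $k$. The action on $Y$ gives $\chi_i\theta^k(a)=0$ for $i\ge1$. The sections on $Y$ give $\chi_0\theta^k(a)=0$, since $K\cap Q=1$. So $a=0$, and the action is faithful.

### 5.2. The upper bound $s$ when $l=0$ and $d=1$

Assume from now on that the Sylow subgroups $B_i$ of $B$ are homocyclic. We use the familiar power series model of lamplighter groups (compare [SS]).

Suppose first that $B=(\mathbb Z/q)^j$. Let $u=1+y^j$ and $\Lambda=(\mathbb Z/q)[y,u^{-1}]\subset(\mathbb Z/q)[[y]]$. Then $\Lambda$ is free of rank $j$ over $(\mathbb Z/q)[u^{\pm1}]$. So the maps $z\mapsto u^kz+\lambda$, with $k\in\mathbb Z$ and $\lambda\in\Lambda$, form a copy of $B\wr\mathbb Z$. It acts faithfully on $(\mathbb Z/q)[[y]]$, the boundary of the $q$-ary tree.

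The section of such a map at a letter $c$ is
$$z\mapsto u^kz+(u^kc+\lambda-c')/y,$$
where $c'$ is the constant term of $u^kc+\lambda$. The maps with $k\in\{0,1\}$ and $\lambda$ a polynomial of degree less than $j$ form a finite generating set that is closed under sections.

For several primes, take the disjoint union of the alphabets. On the $i$-th alphabet, use the retraction $W\to B_i\wr\mathbb Z$ followed by the recursion above. The retractions are jointly injective, so the action is faithful. The union of the finite generating sets is closed under sections. The degree is $s$.

### 5.3. Lower bounds

Take a faithful finite-state recursion of $W$ over $X$. Let $H$ be the kernel of the action on $X$, and let $e=[W:H]$. Let $f_x:\mathrm{Stab}(x)\to W$ be the section map at $x$. The subgroup $T=B[Q]$ is the set of torsion elements of $W$.

*Step 1: counting letters.* Let $q_i$ be a power of $p$. The elements of $W$ of order dividing $p$ cannot all lie in $H$, for they would then form a set closed under sections and act trivially. By homocyclicity, each element of order $p$ is a power of an element of order $q_i$. So the image of $T$ in $\mathrm{Sym}(X)$ has an element of order $q_i$.

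The $j$-th $W$-orbit in $X$ splits into $k_j$ orbits of $T$, all of the same size $n_j$. Since $T$ is abelian, its $n_j$-th powers act trivially on them. Hence each $q_i$ divides some $n_j$. A product of integers $\ge2$ is at least their sum, so $\sum_{n_j>1}n_j\ge s$. Since $|X|=\sum k_jn_j$, we obtain
$$|X|\ge s,\qquad\text{and}\qquad |X|\ge s+2\ \text{ if some }k_j\ge2 .$$

We will show that some $k_j\ge2$ whenever $l>0$ or $d\ge2$. This finishes the proof if $B\ne0$. If $B=0$, it shows that $|X|\ge2$ and that an action with $|X|=2$ is transitive on $X$. The latter is excluded by the theorem of [DS] quoted in the introduction.

Suppose, then, that all $k_j=1$. Then $W=T\cdot\mathrm{Stab}(x)$ for every $x$. Since $f_x$ preserves torsion, it induces an endomorphism $F_x$ of the whole group $W/T=\mathbb Z^l\wr Q$.

*Step 2: the case $l>0$.* The group $D=TW'$ is abelian, and $D/T=(W/T)'$ is nontrivial and torsion-free. Given $\xi\in D$ and $x\in X$, choose $\zeta\in D$ representing $F_x(\xi T)$. In additive notation, $f_x(e\xi)\in e\zeta+T$, and so $f_x(|B|e\xi)=|B|e\zeta$. Thus the nontrivial subgroup $|B|eD\le H$ is closed under sections. This contradicts faithfulness.

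*Step 3: the case $l=0$ and $d\ge2$.* Now $F_x\in\mathrm{End}(Q)$. For $v=x_1\cdots x_k$, put $F_v=F_{x_k}\cdots F_{x_1}$, and extend it to a ring endomorphism of $\mathbb ZQ$.

The set $\{F_v\}$ is finite. To see this, choose $j\ge1$ such that $t_i^j$ fixes $v$. The section $t_i^j|_v$ projects to $F_v(t_i)^j\in Q$, and it is a product of $j$ states of $t_i$. So $F_v(t_i)\in\mathbb Z^d$ lies in the convex hull of the projections of the finitely many states of $t_i$.

Call $x$ *good* if $F_x$ is injective, and *bad* otherwise. Put $r_i=t_i^e-1$, and let $I$ be the ideal of $\mathbb ZQ$ generated by all $g^e-1$ with $g\in Q$. Then $IT\le T\cap H$ and $F_x(I)\subset I$. Since $\mathrm{Stab}(x)$ maps onto $Q$,
$$f_x(\lambda\xi)=F_x(\lambda)f_x(\xi)\qquad(\lambda\in\mathbb ZQ,\ \xi\in T\cap H).\tag{6}$$

Let $x$ be good and $\xi\in T$. By (6),
$$F_x(r_2)f_x(r_1\xi)=F_x(r_1)f_x(r_2\xi).$$
Lemma 5(b) gives $f_x(r_1\xi)=F_x(r_1)\zeta$ for some $\zeta\in T$. For $\lambda\in I$, it follows that
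$$F_x(r_1)f_x(\lambda\xi)=F_x(\lambda)f_x(r_1\xi)=F_x(r_1)F_x(\lambda)\zeta.$$
So $f_x(\lambda\xi)=F_x(\lambda)\zeta$ by Lemma 5(a). By induction, for $\lambda\in I$, $\xi\in T$ and every word $v$ in good letters,
$$\lambda\xi\text{ fixes }v\quad\text{and}\quad(\lambda\xi)|_v\in F_v(\lambda)T\le H.\tag{7}$$

For each of the finitely many noninjective maps $F$ in $\{F_v\}$, choose $1\ne g_F\in\ker F$. Put $\kappa=\prod_F(g_F-1)$ and $z=\kappa r_1\xi$, where $0\ne\xi\in T$. By Lemma 5(a), $z\ne0$.

By (7), $z$ fixes each good word $v$ and the next letter $x$, and $z|_v=F_v(\kappa)\zeta$ for some $\zeta\in F_v(r_1)T\le T\cap H$. If $x$ is bad, then $F_{vx}$ has determinant zero, so $F_{vx}(\kappa)=0$. Then (6) gives $z|_{vx}=F_{vx}(\kappa)f_x(\zeta)=0$. Thus $z$ acts trivially on $X^*$, a contradiction. ∎

## 6. Remaining questions

We have not decided whether $A\wr G$ is self-similar for *every* finitely generated self-similar group $G$. When a Sylow subgroup of $\mathrm{Tor}\,A$ is not homocyclic, Theorem 4 gives only an upper bound for the least degree.

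## References

[ADO] M. R. Almeida, A. C. Dantas, A. S. de Oliveira-Tosti, *On the self-similarity of permutational wreath products and their embedding into finitely presented simple groups*, arXiv:2609.01868.

[BaS] L. Bartholdi, S. N. Sidki, *Self-similar products of groups*, Groups Geom. Dyn. 14 (2020), 107–115.

[BDS] A. A. Berlatto, A. C. Dantas, T. M. G. Santos, *Self-similarity of some soluble relatively free groups*, arXiv:2406.10665.

[BrS] A. M. Brunner, S. N. Sidki, *Wreath operations in the group of automorphisms of the binary tree*, J. Algebra 257 (2002), 51–64.

[DOS] A. C. Dantas, J. R. Oliveira, T. M. G. Santos, *On wreath product occurring as subgroup of automata group*, arXiv:2405.16678.

[DS] A. C. Dantas, S. N. Sidki, *On self-similarity of wreath products of abelian groups*, Groups Geom. Dyn. 12 (2018), 1061–1068.

[DSS] A. C. Dantas, T. M. G. Santos, S. N. Sidki, *Intransitive self-similar groups*, arXiv:2004.08941.

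[F] R. H. Fox, *Free differential calculus I*, Ann. of Math. 57 (1953), 547–560.

[M] W. Magnus, *On a theorem of Marshall Hall*, Ann. of Math. 40 (1939), 764–768.

[NS] V. Nekrashevych, S. N. Sidki, *Automorphisms of the binary tree: state-closed subgroups and dynamics of 1/2-endomorphisms*, in London Math. Soc. Lecture Note Ser. 311, 2004.

[SS] P. V. Silva, B. Steinberg, *On a class of automata groups generalizing lamplighter groups*, Internat. J. Algebra Comput. 15 (2005), 1213–1234.
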